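\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\A{\mathscr{A}}\def\T{\mathcal{T}}\def\cS{\mathcal{S}}\def\B{\mathcal{B}}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\def\inn{\mathrm{in}}\def\out{\mathrm{out}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{\LARGE Strong Ray--Knight theorems for L\'evy processes}

\bigskip\bigskip

{\narrower

\noindent\textbf{Abstract:~} The jumps of a L\'evy process, indexed by their starting level and by the local time accumulated there, form a Poisson random measure. We ask whether this noise determines the local times and the path. The answer is yes for every spectrally positive process of unbounded variation that has no Gaussian part and does not drift to $+\infty$. Its local time at a hitting time is the pathwise unique strong solution of a stochastic Volterra equation, and the whole path is a function of the noise. The answer is no for stable processes with jumps of both signs. Thus a strictly stable process of index in $(1,2)$ has a strong Ray--Knight representation if and only if it is spectrally one-sided.

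\bigskip

\noindent\textbf{Keywords and phrases:~} L\'evy process, stable process, local time, Ray--Knight theorem, stochastic Volterra equation, pathwise uniqueness, strong solution, Wilson's algorithm, noise sensitivity.

\medskip

\noindent\textbf{2020 Mathematics Subject Classification:~} 60G51, 60G52, 60J55, 60H20

}

\section{Introduction}

A \textit{continuous-state branching process} (CB-process) solves a stochastic equation in which a time-space L\'evy noise is integrated over the region below the graph of the solution; see Bertoin and Le~Gall \cite{BeL06}. Dawson and Li \cite{DaL12} proved pathwise uniqueness for this equation. CB-processes also arise as local times. This is the Ray--Knight theorem, extended from Brownian motion to height processes by Le~Gall and Le~Jan \cite{LeL98} and Duquesne and Le~Gall \cite{DLG02}.

A\"id\'ekon et al.\ \cite{AHS24} joined the two descriptions. They indexed the increments of a Brownian motion by position and local time. The result is a white noise, and Tanaka's formula becomes the equation of Dawson and Li. Li et al.\ \cite{LLZ25} did the same for the height process of a spectrally positive L\'evy process, and Wang \cite{Wan26} for the Bass--Burdzy flow. We call a Ray--Knight theorem \textit{strong} if, as in \cite{AHS24,LLZ25}, it exhibits the local times as a function of the re-indexed noise.

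The same re-indexing applies to the local times of a L\'evy process itself. In the presence of jumps these are not Markov in the level \cite{EiK93}. For spectrally positive processes they are related to Crump--Mode--Jagers processes \cite{Lam10}, and their law was described by Contreras and Rivero \cite{CoR24}. In the stable case Xu \cite{Xu24} characterized this law by a stochastic Volterra equation, for which he proved weak existence and uniqueness in law. In \cite{Xu24+} he obtained strong solutions when a Gaussian part is present. Without a Gaussian part the equation is singular and, to our knowledge, pathwise uniqueness was not known for any L\'evy measure. For singular Volterra equations with Gaussian noise it holds under H\"older conditions \cite{MyS15} and can fail otherwise \cite{Vol26}.

In this work, we prove the strong Ray--Knight theorem for spectrally positive processes without Gaussian part, and we show that it is false for two-sided stable processes. Let $N(\d s,\d z)$ be a Poisson random measure with intensity $\d s\pi(\d z)$, and let
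\begin{align}\label{xi}
\xi_t= \xi_0-\alpha t+\int_0^t\int_\R z\tilde N(\d s,\d z),\quad t\ge0,
\end{align}
where $\xi_0$ is deterministic. We consider two classes.
\begin{itemize}
\item[(P)] \textit{Spectrally positive processes}: $\alpha\ge0$, $\pi$ is carried by $(0,\infty)$, $\int(z\land z^2)\pi(\d z)<\infty$ and $\int_0^1z\pi(\d z)=\infty$.
\item[(S)] \textit{Stable processes}: $\alpha=0$ and $\pi(\d z)=(c_+1_{\{z>0\}}+c_-1_{\{z<0\}})|z|^{-1-\gamma}\d z$, where $1<\gamma<2$, $c_\pm\ge0$ and $c_++c_->0$.
\end{itemize}
In both cases $\xi$ has a jointly measurable occupation density $L_t(a)$. It is continuous and increasing in $t$, and it is continuous in $a$ in probability, locally uniformly in $t$; see \cite[Chapters~V and~VII]{Ber96}. Write $T_y=\inf\{t\ge0:\xi_t=y\}$. Let
\begin{align*}
A_t=\{(a,u):0<u\le L_t(a)\},\qquad A_\infty=\textstyle\bigcup_tA_t.
\end{align*}
Let $M^0$ be an independent Poisson random measure on $\R\times\R\times(0,\infty)$ with intensity $\nu(\d a,\d z,\d u)=\d a\pi(\d z)\d u$. The \textit{Ray--Knight noise} of $\xi$ is
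\begin{align}\label{M}
M=\sum_{s:\Delta\xi_s\neq0}\delta_{(\xi_{s-},\,\Delta\xi_s,\,L_s(\xi_{s-}))}+1_{\{(a,u)\notin A_\infty\}}M^0(\d a,\d z,\d u).
\end{align}
The last term vanishes when $\alpha=0$, since $\xi$ is then recurrent. As in \cite{AHS24,LLZ25}, we have:

\begin{proposition}\label{noise}
The random measure $M$ is Poisson with intensity $\nu$.
\end{proposition}

Under (P) let $\psi(\lambda)=\alpha\lambda+\int(\e^{-\lambda z}-1+\lambda z)\pi(\d z)$. The \textit{scale function} $U$ is the continuous function that vanishes on $(-\infty,0]$ and has Laplace transform $1/\psi$. Consider the equation
\begin{align}\label{SVE}
X(a)=g(a)+\int_0^a\int_0^\infty\int_0^{X(s)}\big[U(a-s)-U(a-s-z)\big]\tilde M(\d s,\d z,\d u),\quad a>0.
\end{align}
Here $M$ may be any Poisson random measure with intensity $\nu$ relative to a filtration $(\mathscr F_a)$, and $g$ any adapted process. A \textit{solution} is a nonnegative predictable process with locally bounded mean that satisfies \eqref{SVE} a.s.\ for each $a$. The integral is then square integrable by Lemma~\ref{energy}.

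We say that a random variable is \textit{determined by $M$} if it is measurable for the completion of $\sigma(M)$. Our main results are the next three theorems.

\begin{theorem}\label{th1}
Assume {\rm(P)}.

{\rm(i)} Two solutions of \eqref{SVE} with the same filtration, noise and input $g$ are modifications of each other.

{\rm(ii)} Let $\xi_0=x>0$ and let $M$ be given by \eqref{M}. Then $a\mapsto L_{T_0}(a)$ is adapted to the natural filtration of $M$ in the level variable. A modification of it is the solution of \eqref{SVE} with $g(a)=U(a)-U(a-x)$.
\end{theorem}

\begin{theorem}\label{th2}
Under {\rm(P)} the whole path $(\xi_t:t\ge0)$ is determined by $M$.
\end{theorem}

\begin{theorem}\label{th3}
Under {\rm(S)} the following are equivalent:

{\rm(i)} the path $(\xi_t:t\ge0)$ is determined by $M$;

{\rm(ii)} the profile $a\mapsto L_{T_y}(a)$ is determined by $M$ for some $y\neq\xi_0$;

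{\rm(iii)} $c_+c_-=0$.
\end{theorem}

The noise lists every jump of the path, with its starting point and its local time stamp. A random walk can be read off from such a list, one step after another. By Theorem~\ref{th3}, a symmetric stable process cannot: the list does not even determine which jumps occur before a given point is hit.

\smallskip\noindent\textbf{Example.~} Let $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$, so that $U(a)$ is a multiple of $a^{\gamma-1}$. With a suitable random input $g$, \eqref{SVE} is the equation of \cite{Xu24}. The integral in it has bracket $c\int_0^a(a-s)^{\gamma-2}X(s)\d s$. The Gaussian equation with this bracket has kernel $(a-s)^{\gamma/2-1}$ and a square-root coefficient. The uniqueness theorem of \cite{MyS15} requires a H\"older exponent above $1/\gamma>1/2$, so it covers that equation for no value of $\gamma$. Theorem~\ref{th1} covers \eqref{SVE} for all of them.

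\smallskip

Theorems~\ref{th1} and~\ref{th2} follow from one inequality of Kato's type for the difference of two profiles built on the same noise. It does not use a filtration in the level variable, which allows us to apply it to the order of the jumps as well. For Theorem~\ref{th3} we approximate $\xi$ by random walks and show that changing a single microscopic step can change the macroscopic path. The reason is that the components of an associated spanning forest interlace on all scales when jumps of both signs are present. We do not treat two-sided processes other than stable ones.

Section~2 contains estimates for the scale function. Section~3 deals with the noise and proves Proposition~\ref{noise}. The inequality is established in Section~4 and applied in Section~5 to prove Theorems~\ref{th1} and~\ref{th2}. The spanning forest is studied in Section~6, and Theorem~\ref{th3} is proved in Section~7.

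\section{Preliminaries}

In this section we assume (P). Write $\<f,g\>=\int fg\,\d a$ and $\nabla_zf(s)=f(s+z)-f(s)$. The generator of $\xi$ is
\begin{align*}
\A f(s)=-\alpha f'(s)+\int_0^\infty[\nabla_zf(s)-zf'(s)]\pi(\d z).
\end{align*}
Let $\mathscr C$ be the set of smooth functions whose derivative has compact support.

We recall some facts from \cite[Chapter~VII]{Ber96} and \cite[Chapter~8]{Kyp14}. The function $U$ is increasing and subadditive, and it is bounded if $\alpha>0$. If $\xi_0=x>0$, then $\E L_{T_0}(a)=U(a)-U(a-x)\le U(x)$. If $\xi_0=0$ and $y<0$, then $T_y<\infty$ and $\E\e^{-T_y}=\e^{\kappa y}$, where $\psi(\kappa)=1$. The definition of $U$ gives
\begin{align}\label{psiU}
\psi(1/r)\le\frac{\e}{rU(r)},\quad r>0.
\end{align}
Suppose that $f$ and $\varphi$ are smooth, vanish on a right half-line and have derivatives of at most polynomial growth. Taking Laplace transforms shows that
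\begin{align}\label{inverse}
\A f=\varphi\quad\Longleftrightarrow\quad f(s)=\int\varphi(a)U(a-s)\d a.
\end{align}
For $a\in\R$ and $h>0$ let
\begin{align*}
v_{a,h}(s)=U(a-s)-U(a-h-s),\qquad k_h(t)=\int_0^\infty[\nabla_zv_{a,h}(a-t)]^2\pi(\d z).
\end{align*}
Then $0\le v_{a,h}\le U(h)$. The function $k_h$ does not depend on $a$ and vanishes for $t\le0$. In view of \eqref{inverse} we use the convention
\begin{align*}
\<X,\A v_{a,h}\>=X(a)-X(a-h).
\end{align*}

\begin{lemma}\label{energy}
We have $\int_0^\infty k_h(t)\d t\le2U(h)$ and $\int_0^\infty U(t)k_h(t)\d t\le4U(h)^2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth probability density carried by $(-\eps,0)$. Put $v=\int\varphi(a)v_{a,h}\d a$ and $G=v^2$. By \eqref{inverse}, $\A v=\varphi-\varphi(\cdot+h)$, so
\begin{align}\label{carre}
\int(\nabla_zv)^2\pi(\d z)=\A G-2v\A v\le\A G+2U(h)\varphi(\cdot+h).
\end{align}
The Laplace transform of $t\mapsto\A G(-t)$ is $\psi$ times that of $t\mapsto G(-t)$. This product tends to zero as $\lambda\to0$. Indeed, $G$ is bounded, $\psi(\lambda)/\lambda\to\alpha$, and $G(-\infty)=0$ if $\alpha>0$. Since $\A G\ge0$ outside a compact set, we get $\int_0^\infty\A G(-t)\d t=0$.

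Next, $\psi(\lambda)/\lambda^2$ is the Laplace transform of the nonnegative function $\alpha+\int(z-t)^+\pi(\d z)$. Hence $\int_0^r(r-t)\A G(-t)\d t\ge0$ for all $r>0$. Subtracting gives $\int_0^\infty(t\land r)\A G(-t)\d t\le0$.

Now integrate \eqref{carre} at the point $-t$ against $\d t$ and $(t\land r)\d t$. Let $r\to\infty$ and $\eps\to0$. Fatou's lemma gives $\int k_h(t)\d t\le2U(h)$ and $\int tk_h(t)\d t\le2hU(h)$. Finally, $U(t)\le U(h)(1+t/h)$ by subadditivity.
\end{proof}

\begin{lemma}\label{tanaka}
{\rm(Tanaka's formula)} Let $S$ be a finite stopping time, or an independent random time, with $\sup_a\E L_S(a)<\infty$. For $f\in\mathscr C$ and for $f=v_{a,h}$ we have a.s.
\begin{align*}
f(\xi_S)-f(\xi_0)=\<L_S,\A f\>+\int_0^S\int_0^\infty\nabla_zf(\xi_{s-})\tilde N(\d s,\d z).
\end{align*}
\end{lemma}

\begin{proof}
For $f\in\mathscr C$ and for mollifications of $v_{a,h}$ this is It\^o's formula. By Lemma~\ref{energy}, $\nabla v_{a,h}$ belongs to $L^2(\d s\pi(\d z))$, so its mollifications converge in that space. Therefore the stochastic integrals converge in $L^2$. The other terms converge in probability.
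\end{proof}

\section{The time-space noise}

In this section we assume (P) or (S). A set of points $(a,u)$ is identified with its product with the $z$-axis. A \textit{test function} is a bounded Borel function that vanishes outside a set of finite $\nu$-measure. For such $f$ let
\begin{align*}
\mathcal E(f)=\exp\{M(f)-\nu(\e^f-1)\}.
\end{align*}
The occupation times formula gives, for Borel $f\ge0$,
\begin{align}\label{occ}
\int_0^tf(\xi_s,L_s(\xi_s))\d s=\int_{A_t}f(a,u)\d a\d u.
\end{align}

\noindent\textit{Proof of Proposition~\ref{noise}.~} Let $f$ be a test function. By \eqref{occ},
\begin{align*}
\exp\Big\{\int_0^t\int f(\xi_{s-},z,L_s(\xi_{s-}))N(\d s,\d z)-\nu\big((\e^f-1)1_{A_t}\big)\Big\}
\end{align*}
is a local martingale. Its square is at most a constant times the same expression for $2f$, so it is bounded in $L^2$ and its limit has mean one. Given $\xi$, the factor of $\mathcal E(f)$ that comes from $M^0$ also has mean one. Hence $\E\mathcal E(f)=1$. \qed

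\medskip

For a finite stopping time $S$, let $\theta_S\xi=\xi_{S+\cdot}-\xi_S$. Let $\theta_SM$ be the noise of this process, built with the correspondingly shifted $M^0$. The pair $(\theta_S\xi,\theta_SM)$ is independent of the path up to $S$. By the additivity of local times, the atoms of $M$ not produced by time $S$ are the images of those of $\theta_SM$ under
\begin{align}\label{shift}
(a,z,u)\mapsto(a+\xi_S,\,z,\,u+L_S(a+\xi_S)).
\end{align}
Thus the stopped path $w$ and the set $A=A(w)=A_S$ have two properties. The restriction of $M$ to $A$ is a function of $w$. Given $w$, the restriction of $M$ to $A^c$ is Poisson with intensity $1_{A^c}\nu$. We call any pair $(w,A(w))$ with these properties an \textit{exploration} of $M$.

We call a random measurable set $\mathcal D$ \textit{unbiased} if $\E\mathcal E(f1_{\mathcal D})=1$ for all test functions $f$. A set that is predictable in the level variable is unbiased. These two notions and the next two lemmas apply to any Poisson random measure with diffuse $\sigma$-finite intensity.

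\begin{lemma}\label{expo}
Let $\mathcal D$ be unbiased and let $f$ be a Borel function such that $Q=\nu(f^21_{\mathcal D})$ has finite mean. Then $I=\tilde M(f1_{\mathcal D})$ exists as the $L^2$-limit of its truncations, and $\E I=0$. If $\theta\in\R$ and $\theta f\le1$ everywhere, then
\begin{align*}
\P(\theta I-\theta^2Q>t)\le\e^{-t},\quad t\ge0.
\end{align*}
\end{lemma}

\begin{proof}
For a test function, differentiate $\E\mathcal E(\theta f1_{\mathcal D})=1$ twice at $\theta=0$ to get $\E I=0$ and $\E I^2=\E Q$. Since $\e^x-1-x\le x^2$ for $x\le1$, we also have $\E\exp(\theta I-\theta^2Q)\le1$. The general case follows by the isometry and Fatou's lemma.
\end{proof}

As in the Yamada--Watanabe theorem, we use that a random variable is determined by $M$ exactly when two copies of it, conditionally independent given $M$, coincide a.s.

\begin{lemma}\label{copies}
Let $(w,A)$ and $(w',A')$ be copies of an exploration, conditionally independent given $M$. Given $(w,w')$, the restriction of $M$ to $(A\cup A')^c$ is Poisson. The sets $A\setminus A'$ and $A'\setminus A$ are unbiased.
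\end{lemma}

\begin{proof}
Let $\Pi(M,\d w)$ be the conditional law of $w$. Apply Mecke's formula \cite[Theorem~4.1]{LaP18} to
\begin{align*}
\E\sum_{p\in M,\ p\notin A(w)}F(p,M-\delta_p,w),
\end{align*}
once conditionally on $w$ and once unconditionally. Comparing the results gives
\begin{align*}
1_{\{p\notin A(w)\}}\Pi(M+\delta_p,\d w)=1_{\{p\notin A(w)\}}\Pi(M,\d w)
\end{align*}
for almost all $(p,M)$. So the product kernel has the same property on $\{p\notin A\cup A'\}$. Reading the calculation backwards, we see that Mecke's formula holds on $(A\cup A')^c$ conditionally on $(w,w')$. This formula characterizes the Poisson law, which proves the first assertion.

Now write $\mathcal E(f1_{(A')^c})=\mathcal E(f1_{A\setminus A'})\mathcal E(f1_{(A\cup A')^c})$. The left side has mean one. On the right, the first factor is a function of $(w,w')$ and the second has conditional mean one. Hence the first factor has mean one.
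\end{proof}

\begin{lemma}\label{regen}
Let $\xi_0=0$. Suppose that $T_y<\infty$ and that $L_{T_y}$, as an element of $L^1(\R)$, is determined by $M$. Let $\xi,\xi'$ be conditionally independent copies given $M$. Then they hit $y$ at the same time $T$, and $(\theta_T\xi,\theta_T\xi')$ is independent of $T$ and distributed as $(\xi,\xi')$.
\end{lemma}

\begin{proof}
The two profiles agree a.e., and their integrals are the hitting times. The symmetric difference of the two explored sets has zero area, so it contains no atom by Lemma~\ref{copies}. By the same lemma, the atoms outside the explored sets lie at levels where the profiles agree. Hence $M|_{A_T}$ and $\theta_TM$ are the same for both copies, and so are determined by $M$.

Conversely, by \eqref{shift}, $M$ is a function of $(L_T,M|_{A_T},\theta_TM)$. The first two entries are independent of $(\theta_T\xi,\theta_TM)$. Let $\Pi(M,\cdot)$ be the conditional law of $\xi$. It follows that, given $M$, the shifted pair has law $\Pi(\theta_TM,\cdot)^{\otimes2}$. Since $\theta_TM$ is a copy of $M$ independent of $T$, the lemma follows.
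\end{proof}

\section{The flux inequality}

In this section we assume (P), fix a level $\ell$, and use only the noise below $\ell$. Let $X,X'$ be nonnegative measurable processes on $(-\infty,\ell]$. Put $D=X-X'$ and
\begin{align*}
\mathcal D^+=\{(a,u):X'(a)<u\le X(a)\},\qquad\mathcal D^-=\{(a,u):X(a)<u\le X'(a)\}.
\end{align*}
We make two assumptions.
\begin{itemize}
\item[(H1)] The sets $\mathcal D^\pm$ are unbiased, and $\sup_{a\le\ell}\E|D(a)|<\infty$.
\item[(H2)] There are real random variables $b,b'$ such that a.s.
\begin{align}\label{balance}
\<D,\A f\>+\tilde M(\nabla f1_{\mathcal D^+})-\tilde M(\nabla f1_{\mathcal D^-})=f(b)-f(b'),
\end{align}
for each $f\in\mathscr C$ that is constant on $[\ell,\infty)$ and for each $f=v_{a,h}$ with $a\le\ell$.
\end{itemize}

An increment of $D$ over a distance $h$ is typically of order $U(h)^{1/2}$. Near a zero of $D$ it is only of order $U(h)$, as the next lemma shows. The use of improved regularity near zeros goes back to Mytnik et al.\ \cite{MPS06}. Here we need it without any logarithmic loss.

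\begin{lemma}\label{osc}
There is a universal constant $C$ such that, for $a\le\ell$ and $h>0$,
\begin{align*}
\Big\|\Big(|D(a)-D(a-h)|-\tfrac12|D(a)|\Big)^+\Big\|_{L^2}\le CU(h).
\end{align*}
\end{lemma}

\begin{proof}
Write $\Delta_h=|D(a)-D(a-h)|$. Use \eqref{balance} with $f=v_{a,h}$, and Lemma~\ref{expo} with $\theta=\pm1/(8U(h))$. This gives
\begin{align}\label{osc1}
\Delta_h\le\frac1{8U(h)}\int_0^\infty|D(a-t)|k_h(t)\d t+U(h)V_h,
\end{align}
where $V_h\ge0$ and $\|V_h\|_{L^2}\le C$. Fix $\delta>0$ and put $\chi_h=(\Delta_h-|D(a)|/2)^+/(U(h)+\delta)$. Then $|D(a-t)|\le\frac32|D(a)|+(U(t)+\delta)\chi_t$. By Lemma~\ref{energy}, the first term contributes at most $\frac38|D(a)|$ to \eqref{osc1}. Hence
\begin{align*}
\chi_h\le V_h+\int_0^\infty\chi_t\,\mu_h(\d t),\qquad\mu_h(\d t)=\frac{(U(t)+\delta)k_h(t)}{8U(h)(U(h)+\delta)}\d t.
\end{align*}
Each $\mu_h$ has mass at most $1/2$, again by Lemma~\ref{energy}. Iterate this inequality. The remainder tends to zero in $L^1$, because $\sup_h\E\chi_h<\infty$ by (H1). Minkowski's inequality then gives $\|\chi_h\|_{L^2}\le2C$. Let $\delta\to0$.
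\end{proof}

\begin{proposition}\label{kato}
Let $m(a)=\E D^+(a)$. For every increasing $F\in\mathscr C$ that is constant on $[\ell,\infty)$,
\begin{align*}
\<m,\A F\>\ge-\E\big[(F(b')-F(b))^+\big].
\end{align*}
\end{proposition}

\begin{proof}
\textit{Step~1.} For $r>0$ let
\begin{align*}
\bar D_r^\pm(a)=\frac1{rU(r)}\int_0^rD^\pm(a-h)\d h,\qquad\eps_r(a)=\E\big[\bar D_r^+(a)\land\bar D_r^-(a)\big].
\end{align*}
If $D(a)\ge0$, then $D^-(a-h)\le(\Delta_h-|D(a)|)^+$, and the left side vanishes when $D(a-h)$ and $D(a)$ have the same sign in $\{-1,0,1\}$. The case $D(a)\le0$ is symmetric. By Lemma~\ref{osc} and the Cauchy--Schwarz inequality,
\begin{align*}
\eps_r(a)\le\frac Cr\int_0^r\P\big(\operatorname{sgn}D(a-h)\neq\operatorname{sgn}D(a)\big)^{1/2}\d h.
\end{align*}
Translations are continuous in $L^1_{\rm loc}$. Applying this to $\operatorname{sgn}D$, we see that $\eps_r\to0$ in $L^1_{\rm loc}$ as $r\to0$.

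\textit{Step~2.} Fix a smooth increasing function $f_0$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $a\le\ell$ put $f=f_{a,r}=f_0((\cdot-a)/r)$ and
\begin{align*}
J^\pm=\<D^\pm,\A f\>+\tilde M(\nabla f1_{\mathcal D^\pm}).
\end{align*}
This is the upward flux through $[a-r,a]$ carried by the noise in $\mathcal D^\pm$. Levels $s\ge a$ contribute nothing. At levels $s\le a-r$ we have $f'(s)=0$, so $\A f$ cancels the compensator. These levels contribute $M(\nabla f1_{\mathcal D^\pm}1_{\{s\le a-r\}})$, which is nonnegative.

On $(a-r,a)$, both $|\A f|$ and $\int(\nabla_zf)^2\pi(\d z)$ are at most $C\psi(1/r)$, and hence at most $C/(rU(r))$ by \eqref{psiU}. Since $\nabla f\ge0$, Lemma~\ref{expo} applies with every negative parameter. Thus, for each $\theta>0$,
\begin{align*}
J^\pm\ge-C(1+\theta)\bar D_r^\pm(a)-V^\pm/\theta,\qquad V^\pm\ge0,\quad\E V^\pm\le1.
\end{align*}
By \eqref{balance}, $J^+=J^+\vee J^--(f(b')-f(b))^+$. We may therefore use the better of the two lower bounds. Taking expectations gives
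\begin{align*}
\<m,\A f_{a,r}\>\ge-\E\big[(f_{a,r}(b')-f_{a,r}(b))^+\big]-C(1+\theta)\eps_r(a)-2/\theta.
\end{align*}

\textit{Step~3.} Integrate this inequality against $F'(a)\d a$. The positive parts add up, because all the $f_{a,r}$ are increasing. The function $F_r=\int F'(a)f_{a,r}\d a$ is a mollification of $F-F(-\infty)$, and $\A F_r\to\A F$ in $L^1(\R)$. Let $r\to0$ and then $\theta\to\infty$.
\end{proof}

\section{The spectrally positive case}

\begin{lemma}\label{zero}
Suppose that {\rm(H1)} and {\rm(H2)} hold with $b=b'$, and that $D=0$ on $(-\infty,0]$. Then $D(a)=0$ a.s.\ for each $a\le\ell$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be smooth with compact support in $(0,\ell)$. Choose an increasing $F\in\mathscr C$ that equals $-\int\varphi(a)U(a-\cdot)\d a$ on $[-1,\infty)$. Then $\A F=-\varphi$ on $[0,\infty)$, and Proposition~\ref{kato} gives $\<m,\varphi\>\le0$. So $D^+=0$ a.e., and by symmetry $D=0$ a.e. Now use \eqref{balance} with $f=v_{a,a}$.
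\end{proof}

\noindent\textit{Proof of Theorem~\ref{th1}.~} (i) Extend the two solutions by zero to $(-\infty,0]$. The sets $\mathcal D^\pm$ are predictable, so (H1) holds for any $\ell$. Subtracting the equations for $D(a)$ and $D(a-h)$ gives \eqref{balance} for $v_{a,h}$, with $b=b'$. For $f\in\mathscr C$ we may assume that $f=0$ on $[\ell,\infty)$. Multiply the equation for $D(a)$ by $\A f(a)$ and integrate. The stochastic Fubini theorem and \eqref{inverse} give \eqref{balance}. Lemma~\ref{zero} now applies.

(ii) Let $X=L_{T_0}$ and $A=A_{T_0}$. The stochastic integral in Lemma~\ref{tanaka} equals $\tilde M(\nabla f1_A)$, since both are limits of the same truncations. Taking $f=v_{a,a}$ gives
\begin{align}\label{pathwise}
X(a)=U(a)-U(a-x)-\tilde M(\nabla v_{a,a}1_A).
\end{align}
The stopped path is an exploration of the restriction of $M$ to levels at most $\ell$. Take two copies of it, conditionally independent given this restriction. By Lemmas~\ref{tanaka} and~\ref{copies}, their profiles satisfy (H1) and (H2) with $b=b'=0$. By Lemma~\ref{zero}, $X(\ell)$ is determined by the noise below $\ell$. So $X$ is adapted.

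Being continuous in probability, $X$ has a predictable modification. Let $\hat A$ be the region below its graph. Then $A\triangle\hat A$ has zero area, and we check that it contains no atom. By predictability, adding an atom at $p$ does not affect whether $p\in\hat A$. So Mecke's formula, applied given the stopped path, yields $\E M(\hat A\setminus A)=\E\nu(\hat A\setminus A)=0$. Moreover $\E M(f1_A)=\E\nu(f1_A)=\E M(f1_{\hat A})$ for test functions $f$, and hence $M(A\setminus\hat A)=0$. We can therefore replace $A$ by $\hat A$ in \eqref{pathwise}, which gives \eqref{SVE}. \qed

\medskip

Theorem~\ref{th1} identifies the jumps made before each passage time below the starting point. It does not give their order within an excursion above the infimum. To obtain the order we apply the flux inequality with $b\neq b'$.

\medskip\noindent\textit{Proof of Theorem~\ref{th2}.~} We may assume $\xi_0=0$. Let $\xi,\xi'$ be conditionally independent copies given $M$.

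\textit{Step~1.} Let $K$ be an independent Poisson random measure of \textit{marks} on $\R\times(0,\infty)$ with intensity $\d a\d u$. Put
\begin{align}\label{zeta}
\zeta=\inf\{t:K(A_t)>0\},\qquad b=\xi_\zeta,
\end{align}
and define $\zeta',b'$ from $\xi'$ and the same marks. By \eqref{occ}, $A_t$ has area $t$, so $\zeta$ is a standard exponential variable independent of $(\xi,\xi')$. By \eqref{occ} again, a.e.\ point of $A_\infty$ equals $(\xi_t,L_t(\xi_t))$ at the time $t$ when it enters $A_t$. So $A_\zeta$ contains exactly one mark, and its level is $b$.

The path killed at $\zeta$ is an exploration of the pair $(M,K)$. By Lemmas~\ref{tanaka} and~\ref{copies}, the profiles $X=L_\zeta$ and $X'=L'_{\zeta'}$ satisfy (H1) and (H2) for every $\ell$, and $\mathcal D^+$ is also unbiased for $K$. Distinct marks have distinct levels. Hence $\mathcal D^+$ contains the mark of $A_\zeta$ if $b\ne b'$, and no mark otherwise. It follows that, for bounded Borel $F$,
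\begin{align}\label{marks}
\<m,F\>=\E[F(b);b\neq b'].
\end{align}

\textit{Step~2.} Let $y<0$. By Theorem~\ref{th1}, $L_{T_y}$ is determined by $M$. So the events $\{T_y<\zeta\}$ and $\{T'_y<\zeta'\}$ coincide a.s. They have probability $\e^{\kappa y}$. By Lemma~\ref{regen}, conditionally on them the shifted paths and the remaining marks are distributed as the original ones. Off these events both profiles vanish at $y$. Therefore
\begin{align}\label{renew}
m(y)=\e^{\kappa y}m(0),\qquad\P(b\neq b',\,b\vee b'<0)\ge\e^{\kappa y}\,\P(b\neq b',\,b\vee b'<-y).
\end{align}

\textit{Step~3.} Let $F\in\mathscr C$ be increasing and vanish on $[0,\infty)$. Since $\psi(\kappa)=1$, we have $\int\e^{\kappa s}\A F(s)\d s=\int\e^{\kappa s}F(s)\d s$. By \eqref{renew}, $\<m,\A F\>=\<m,F\>$. Proposition~\ref{kato} and \eqref{marks} now give
\begin{align*}
0\le\E\big[F(b)+(F(b')-F(b))^+;b\neq b'\big]=\E[F(b\vee b');b\neq b'].
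\end{align*}
We can take $F$ strictly negative on $(-\infty,0)$, so $\P(b\neq b',\,b\vee b'<0)=0$. By \eqref{renew} for all $y<0$, we get $b=b'$ a.s.

Then \eqref{marks} and symmetry give $X=X'$ a.e., so $\zeta=\zeta'$ and $\xi_\zeta=\xi'_\zeta$. As $\zeta$ is an independent exponential time, the two paths agree at almost all times. By right continuity, $\xi=\xi'$. \qed

\section{The spanning forest}

In this section we assume (S) with $c_+c_->0$. The constants $c,C>0$ depend only on $\gamma$ and $c_\pm$.

Let $j(z)$ be the density of $\pi$ at $z$ for integers $|z|\ge2$. Choose $j(\pm1)>0$ so that $\sum zj(z)=0$. We consider the continuous-time walk $Y$ on $\Z$ with rates $j(x,z)=j(z-x)$, \textit{killed} by a jump to a cemetery $\partial$ at rate $j(x,\partial)=n^{-\gamma}$. Its generator is denoted by $\mathscr L$. Killing counts as leaving any subset of $\Z$. We write $B_x(r)=\{z\in\Z:|z-x|\le r\}$.

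Attach to each site a \textit{stack}, that is, a Poisson process of instructions to jump or to be killed, with the above rates. A walk executes an instruction when its time spent at the site reaches it. If several walks are moved, each instruction is used once. At any stage the unused instructions are independent of the past and have the original law.

\textit{Wilson's algorithm} runs walks from successive sites, each until it reaches $\partial$ or the part already built, and adds their loop-erasures. It produces a forest $\T$ in which each site $x$ has a \textit{branch} $\Gamma_x$ leading to $\partial$. The last site of $\Gamma_x$ is the \textit{root} of $x$. We use four standard facts. They are usually stated for finite chains, and they extend to our setting by exhaustion because every walk is absorbed in finite time.
\begin{itemize}
\item[(F1)] For given stacks, the instructions that make up $\T$ do not depend on the order of the sites \cite{Wil96}. If finitely many walks are moved until they reach a fixed absorbing set, the set of instructions used does not depend on the order of the moves \cite{DiF91}.
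\item[(F2)] The weight of a forest is the product of its rates \cite{Wil96}. So conditioning $\T$ to contain finitely many directed edges gives the forest of the chain that is forced to follow these edges.
\item[(F3)] Run a walk independent of $\T$ until it is killed. At each site that it visits, replace the outgoing edge of $\T$ by the last step of the walk out of that site. The new forest has the law of $\T$ \cite{AnT89}.
\item[(F4)] Let $\eta$ be a self-avoiding path from $x$ to $t$, and $j(\eta)$ the product of its rates. Let $G$ be the Green function and $G_\eta$ its restriction to $\eta\times\eta$. The event that $\Gamma_x$ begins with $\eta$ followed by $z$ has probability $j(\eta)\det G_\eta\,j(t,z)\P_z(Y\text{ avoids }\eta)$. On this event the rest of $\Gamma_x$ is the loop-erasure of a walk from $z$ conditioned to avoid $\eta$. Moreover $\det G_\eta=\prod_iG^{\{\eta_0,\dots,\eta_{i-1}\}}(\eta_i,\eta_i)$, where a superscript means killing on that set \cite[Chapter~9]{LaL10}.
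\end{itemize}
Let $q_n(r)$ be the probability that $0$ and $r$ have different roots. Then $q_n(r)=q_n(-r)$ is the probability that an independent walk from $r$ avoids $\Gamma_0$. Put $q_n=q_n(1)$. We need a lower bound for $q_n$ and an upper bound for the corresponding two-point function.

\begin{lemma}\label{rw}
Let $1\le R\le n$ and $0<\delta\le1$. The following hold for $Y$ and for its dual.

{\rm(i)} If $|x-y|\le R/\delta$, the walk from $x$ hits $y$ before leaving $B_x(\delta R)\cup B_y(\delta R)$ with probability at least $c_\delta$. Its expected time at $x$ before hitting $y$ is at most $C_\delta R^{\gamma-1}$.

{\rm(ii)} The expected exit time from $B_x(\delta R)$ is at most $CR^\gamma$ from any point, and at least $c_\delta R^\gamma$ from $x$. From $x$, the expected time at $x$ before leaving $B_x(R)$ lies between $cR^{\gamma-1}$ and $CR^{\gamma-1}$.

{\rm(iii)} If $\sigma$ is the exit time from a subset of $B_x(\delta R)$, then $\P_x(Y_\sigma\notin B_x(\delta R))\le C_\delta R^{-\gamma}\E_x\sigma$.
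\end{lemma}

\begin{proof}
Take a smooth cutoff $\phi$ on the scale $\delta R$, equal to $0$ at $x$ and to $1$ outside $B_x(\delta R)$. Then $|\mathscr L\phi|\le C_\delta R^{-\gamma}$. Dynkin's formula gives (iii), and shows that the ball is left before time $t$ with probability at most $C_\delta R^{-\gamma}t$. Jumps longer than $2R$ occur at rate at least $cR^{-\gamma}$. This proves the bounds on exit times.

Let $G_\lambda$ be the Green function for killing rate $\lambda\le1$. On $[-\pi,\pi]$, the real part and the modulus of the characteristic exponent are comparable to $|\theta|^\gamma$. By Fourier inversion, $G_\lambda(x,x)$ is comparable to $\lambda^{1/\gamma-1}$ and $0\le G_\lambda(x,x)-G_\lambda(x,y)\le C|x-y|^{\gamma-1}$. This gives the second assertion of (i).

It also shows that, for small $\eps$, a walk started in $B_y(\eps R)$ hits $y$ by time $\eps^{\gamma/2}R^\gamma$ with probability close to one. If $\eps$ is small in terms of $\delta$, the walk is unlikely to leave $B_y(\delta R)$ by then. From $x$, the walk jumps into $B_y(\eps R)$ no later than its exit from $B_x(\delta R)$ with probability bounded below. This proves (i).

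The last upper bound in (ii) follows from (i). For the lower bound, the Green function $G$ of the ball satisfies $G(x,z)\le G(x,x)$ by duality, and $\sum_zG(x,z)\ge cR^\gamma$.
\end{proof}

From now on $R$ is an integer with $16\le R\le n$. For $S\subset\Z$, let $e(z,S)$ be the probability that the walk from $z$ with killing rate $R^{-\gamma}$ is killed before it visits $S$ or a site outside $B_z(R/16)$. Let $\sigma$ be the exit time of $Y$ from $B_z(R/16)\setminus S$. Splitting at an exponential time of mean $R^\gamma$ and using Lemma~\ref{rw}(ii), we get
\begin{align}\label{etime}
R^\gamma e(z,S)\le\E_z\sigma\le CR^\gamma e(z,S).
\end{align}
The next lemma is a lattice form of an argument of Bogdan et al.\ \cite{BKK08}.

\begin{lemma}\label{exit}
Let $f\ge0$ be bounded on $\Z\cup\{\partial\}$, with $\mathscr Lf\ge0$ on $B_x(R)$. Put $\bar f=\E_xf(Y_\tau)$, where $\tau$ is the exit time from $B_x(R)$. For $t\in B_x(R/4)$, $z\in B_x(R/2)$ and $\sigma$ as above,
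\begin{align*}
\sum_{y\notin B_x(R/2)}j(t,y)f(y)\le CR^{-\gamma}\bar f,\qquad\E_z[f(Y_\sigma);Y_\sigma\notin B_z(R/16)]\le C\bar fe(z,S).
\end{align*}
Here and below, sums over the complement of a ball include $\partial$.
\end{lemma}

\begin{proof}
The function $H(y)=\E_yf(Y_\tau)$ dominates $f$. By Lemma~\ref{rw}(i), $H\le C\bar f$ on $B_x(3R/4)$. Stopping the walk from $x$ when it leaves $B_x(R/4)$ gives
\begin{align*}
\bar f\ge cR^\gamma\sum_{y\notin B_x(3R/4)}j(x,y)f(y).
\end{align*}
These two bounds imply the first assertion. For the second, use Lemma~\ref{rw}(iii) when $Y_\sigma\in B_x(3R/4)$. For the other exit points $y$, the jump rate from $B_z(R/16)$ to $y$ is at most $Cj(x,y)$. Both contributions are at most $CR^{-\gamma}\bar f\E_z\sigma$, and \eqref{etime} applies.
\end{proof}

Let $G^*$ be the Green function of the walk killed at rate $R^{-\gamma}$ and on leaving $B_x(R)$. For a self-avoiding path $\eta$ from $x$ in $B_x(R)$, let
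\begin{align*}
p_x^*(\eta)=R^{-\gamma}j(\eta)\det G^*_\eta.
\end{align*}
This is the probability that the walk with killing rate $R^{-\gamma}$ stays in the ball until it is killed and has loop-erasure $\eta$. For $F\ge0$ write $p_x^*(F)=\sum_\eta p_x^*(\eta)F(\eta\cap B_x(R/8))$. Let $\Gamma_x^\inn$ be the set of sites of $B_x(R/8)$ that $\Gamma_x$ visits before it first leaves $B_x(R/4)$.

The following estimate plays the role of Masson's independence up to constants \cite{Mas09}.

\begin{lemma}\label{inner}
Consider any chain that has the same rates as $Y$ out of the sites of $B_x(R)$ and is a.s.\ absorbed, possibly in several states. Fix a set of absorbing states, and let $\cS_z$ be the event that the branch of $z$ ends in this set. For the forest of this chain, any site $z$ and any $F\ge0$,
\begin{align*}
\E[F(\Gamma_x^\inn);\cS_z]\le Cp_x^*(F)[\P(\cS_x)+\P(\cS_z)].
\end{align*}
\end{lemma}

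\begin{proof}
Let $G$ be the Green function of the chain. Fix a self-avoiding path $\eta$ in $B_x(R/4)$ from $x$ to $t$.

\textit{Step~1.} We show that
\begin{align}\label{det}
\frac{\det G_\eta}{G(x,x)}\le C\frac{\det G^*_\eta}{G^*(x,x)}.
\end{align}
Let $V=\eta\setminus\{x\}$. The two ratios are the determinants of $G_V^{\{x\}}$ and $(G^*)_V^{\{x\}}$. Let $\sigma^*$ be the minimum of the exit time from $B_x(R)$ and an exponential time of rate $R^{-\gamma}-n^{-\gamma}$. For $u,v\in V$, let $\mathcal K(u,v)$ be the probability, from $u$, that $x$ is not hit before $\sigma^*$ and that the first site of $\eta$ occupied at or after $\sigma^*$ is $v$. Then
\begin{align*}
G_V^{\{x\}}=(G^*)_V^{\{x\}}+\mathcal KG_V^{\{x\}}.
\end{align*}
By Lemma~\ref{rw}(i), the row sums of $\mathcal K$ are at most $1-c$. Let $\mu(v)$ be the probability, from $x$, that the first site of $\eta$ occupied at or after $\sigma^*$ is $v$. From $x$ the chain hits $u$ before $\sigma^*$ with probability at least $c$, so $\mathcal K(u,v)\le C\mu(v)$. Hence $\operatorname{tr}\mathcal K^k\le C(1-c)^{k-1}$. It follows that $1/\det(I-\mathcal K)=\exp\sum_k\operatorname{tr}\mathcal K^k/k\le C$, which is \eqref{det}.

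\textit{Step~2.} Let $f(y)$ be $G(x,x)$ times the probability that the chain from $y$ avoids $x$ and is absorbed in the given set. Decomposing at the last visit to $x$ shows that $\mathscr Lf=\P(\cS_x)1_{\{x\}}$ on $B_x(R)$. Since $f(x)=0$, Dynkin's formula gives $\bar f\le CR^{\gamma-1}\P(\cS_x)$.

By (F4) and Lemma~\ref{exit}, the probability that $\Gamma_x$ begins with $\eta$, leaves $B_x(R/4)$ at the next step and satisfies $\cS_x$ is at most
\begin{align*}
Cj(\eta)\frac{\det G_\eta}{G(x,x)}\bar f\,\Big[R^{-\gamma}+\sum_{y\in B_x(R/2)\setminus B_x(R/4)}j(t,y)e(y,\eta)\Big].
\end{align*}
By \eqref{det} and Lemma~\ref{rw}(ii), the factor before the bracket is at most $C\P(\cS_x)j(\eta)\det G^*_\eta$. By (F4), the product of $j(\eta)\det G^*_\eta$ and the bracket is at most the $p_x^*$-mass of the following paths: $\eta$ itself, and its extensions that next step out of $B_x(R/4)$ and never return to $B_x(R/8)$. These sets of paths are disjoint for different $\eta$. Summing gives
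\begin{align}\label{innerx}
\E[F(\Gamma_x^\inn);\cS_x]\le Cp_x^*(F)\P(\cS_x).
\end{align}

\textit{Step~3.} Run Wilson's algorithm from $x$ and then from $z$. If $\cS_z$ occurs, then either $\cS_x$ occurs, or the independent walk from $z$ is itself absorbed in the given set. Apply \eqref{innerx} to the first case. Apply it with the set of all absorbing states to the second.
\end{proof}

We turn to the outer part of a branch. Let $\B=B_x(10R)$ and $\B'=B_x(20R)$. Let $\Gamma_x^\out$ be the part of $\Gamma_x$ strictly after its last visit to $\B$. It may consist of $\partial$ alone.

Let $\omega$ be a possible value of $\Gamma_x^\out$, with first vertex $\omega_0$. By (F2), given $\omega\subset\T$ we may treat the vertices of $\omega$ as absorbing. The event $\{\Gamma_x^\out=\omega\}$ then says that the walk from $x$ is absorbed by a jump from $\B$ to $\omega_0$.

Let $u_\omega(z)$ be the probability that the walk from $z$ is killed before it visits $\B'$ or a site of $\omega$. In particular $u_\omega(\partial)=1$. Define $v_\omega(z)$ in the same way with $\{x\}$ in place of $\B'$. Put
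\begin{align*}
\Theta(\omega)=R^\gamma\sum_{z\notin\B'}j(x,z)u_\omega(z),\qquad\bar\Theta=\E\Theta(\Gamma_x^\out).
\end{align*}

\begin{lemma}\label{outer}
We have $v_\omega\le u_\omega+C\Theta(\omega)$.
\end{lemma}

\begin{proof}
Decompose at the last visit to $\B'$. By Lemma~\ref{rw}(i), the expected time at a site of $\B'$ before hitting $x$ is at most $CR^{\gamma-1}$. Hence
\begin{align*}
v_\omega(z)\le u_\omega(z)+CR^{\gamma-1}\sum_{t\in\B'}\mathscr Lu_\omega(t).
\end{align*}
Let $\phi\ge0$ be a smooth cutoff, equal to $1$ on $\B'$ and to $0$ off $B_x(40R)$. Since $\mathscr Lu_\omega\ge0$ on $\Z$, the last sum is at most $\sum\phi\mathscr Lu_\omega$. Now sum by parts. The function $u_\omega$ vanishes on $\B'$. At a site $z\notin\B'$, the dual generator applied to $\phi$ is at most $CRj(x,z)$. The killing contributes at most $CRn^{-\gamma}$. So the sum is at most $CR^{1-\gamma}\Theta(\omega)$.
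\end{proof}

For a self-avoiding path $\eta$ from $x$ in $B_x(R)$, let $E(\eta,\omega)$ be the event that $\Gamma_x^\out=\omega$ and that $\Gamma_x$ consists of $\eta$, a possibly empty path in $\B'\setminus B_x(R)$, and $\omega$. These events are disjoint.

\begin{lemma}\label{glue}
We have $\P(E(\eta,\omega))\ge cp_x^*(\eta)\P(\Gamma_x^\out=\omega)$.
\end{lemma}

\begin{proof}
Condition on $\omega\subset\T$, and let $G$ be the Green function with absorption on $\omega$. Let $\hat p(s)$ be the probability that the dual walk from $s$ hits $x$ before absorption. By duality, the conditional probability of $\{\Gamma_x^\out=\omega\}$ is
\begin{align}\label{gl1}
G(x,x)\sum_{s\in\B}\hat p(s)j(s,\omega_0).
\end{align}
Let $t$ be the endpoint of $\eta$, and $G'$ the Green function of the set $\B'\setminus(B_x(R)\cup\omega)$. By (F4), the conditional probability of $E(\eta,\omega)$ is at least
\begin{align}\label{gl2}
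j(\eta)\det G_\eta\Big[j(t,\omega_0)+\sum_z\sum_{s\in\B}j(t,z)G'(z,s)j(s,\omega_0)\Big].
\end{align}
Each factor in the product formula for $\det G_\eta$ dominates the corresponding factor for $G^*$. Treating the first factor separately, we get $j(\eta)\det G_\eta\ge cRp_x^*(\eta)G(x,x)$.

For $s\in B_x(3R)$ we have $j(s,\omega_0)\le Cj(t,\omega_0)$. For the other $s\in\B$, Lemma~\ref{rw}(iii) for the dual walk in $B_s(R)$ gives
\begin{align*}
\hat p(s)\le CR^{-\gamma}\sum_zG'(z,s)\le CR\sum_zj(t,z)G'(z,s).
\end{align*}
So the sum in \eqref{gl1} is at most $CR$ times the bracket in \eqref{gl2}.
\end{proof}

The triangle inequality gives $q_n\ge c/n$. The next proposition improves this by a power. It is the place where the interlacing of components enters.

\begin{proposition}\label{onepoint}
There is $\eps>0$ such that $q_n\ge cn^{\eps-1}$ for all $n$.
\end{proposition}

\begin{proof}
Let $r$ be a positive integer with $R=16r\le n$, and take $x=0$. Let $H$ be the event that $0$ and $2r$ have the same root while $r$ has another one. We bound $\P(H)$ from below by running Wilson's algorithm from $0$, $2r$ and $r$ in turn.

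First require $E(\eta,\omega)$ with $\eta\subset B_0(r/4)$. Such paths $\eta$ have total $p_0^*$-mass at least $c$. Next require the walk from $2r$ to hit $\eta$ before leaving $B_{2r}(r/4)\cup B_0(r/4)$. This has probability at least $c$. Finally require the walk from $r$ to leave $B_r(r/4)$ by a jump out of $\B'$, and then to avoid $\B'$ and the sites of $\omega$. This has probability at least $c\Theta(\omega)$. These three bounds follow from Lemma~\ref{rw}.

By Lemmas~\ref{glue} and~\ref{outer},
\begin{align*}
\P(H)\ge c\bar\Theta\ge c\,\E v_{\Gamma_0^\out}(r)\ge cq_n(r).
\end{align*}
Consequently
\begin{align*}
q_n(2r)\le2q_n(r)-2\P(H)\le(2-c)q_n(r).
\end{align*}
Iterate from $r=1$ to the first power of two above $n/16$. At that distance $q_n(r)\ge c$, since the two walks can be killed inside disjoint balls. This proves the proposition.
\end{proof}

Let $x',y'$ be neighbours of the sites $x,y$. Take one family of stacks independent of $\T$. Let $E_x$ be the event that the walk from $x'$, run alone with these stacks, avoids $\Gamma_x$. Define $E_y$ with $y'$, $\Gamma_y$ and the \textit{same} stacks. Each of these events has probability $q_n$.

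\begin{proposition}\label{twopoint}
If $3R\le|x-y|\le4R$, then $\P(E_x\cap E_y)\le Cq_Rq_n$.
\end{proposition}

\begin{proof}
Put $F_1=e(x',\cdot)$ and $F_2=e(y',\cdot)$. These functions depend only on the sites in $B_x(R/8)$ and $B_y(R/8)$, respectively.

\textit{Step~1.} Condition on $\T$ and write $\omega=\Gamma_x^\out$. Move a first walk from $x'$ until it leaves $B_{x'}(R/16)\setminus\Gamma_x^\inn$, and call its position $Y^1$. Move a second walk from $y'$ until it leaves $B_{y'}(R/16)\setminus\Gamma_y^\inn$, and call its position $Y^2$. These pieces use disjoint stacks, so they are independent. On $E_x\cap E_y$ both walks leave their balls.

Continue the two walks, one after the other and with unused instructions, until they reach $\omega\cup\{x\}$. On $E_x$ at least one of them is killed. Indeed, this is so if the first walk makes all its moves first, and by (F1) the order does not matter. Hence
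\begin{align*}
\P(E_x\cap E_y\mid\T)\le\E\big[v_\omega(Y^1)+v_\omega(Y^2);\text{ both walks leave their balls}\mid\T\big].
\end{align*}
Apply Lemma~\ref{exit} around $x$ and around $y$, with $f=1$ and with $f=v_\omega$. In the latter case $\bar f\le C\Theta(\omega)$ by Lemmas~\ref{outer} and~\ref{rw}(ii). We obtain
\begin{align}\label{tp1}
\P(E_x\cap E_y)\le C\,\E\big[F_1(\Gamma_x^\inn)F_2(\Gamma_y^\inn)\Theta(\Gamma_x^\out)\big].
\end{align}

\textit{Step~2.} Fix $\omega$ and condition on $\omega\subset\T$. Send the jumps from outside $\B$ to $\omega_0$ into a new absorbing state. Let $\cS_z$ be the event that the branch of $z$ ends at $\omega_0$, so that $\cS_x=\{\Gamma_x^\out=\omega\}$.

Condition further on the edges of $\Gamma_x$ up to and including its first exit from $B_x(R/4)$. This does not change the rates out of $B_y(R)$, so Lemma~\ref{inner} applies at $y$. Then remove this further conditioning and apply Lemma~\ref{inner} at $x$. We get
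\begin{align*}
\E[F_1(\Gamma_x^\inn)F_2(\Gamma_y^\inn);\cS_x]&\le Cp_y^*(F_2)\,\E[F_1(\Gamma_x^\inn)(1_{\cS_x}+1_{\cS_y})]\\
&\le Cp_y^*(F_2)p_x^*(F_1)[\P(\cS_x)+\P(\cS_y)].
\end{align*}
By Lemma~\ref{rw}(i), $\P(\cS_y)\le C\P(\cS_x)$. Summing over $\omega$ in \eqref{tp1} gives
\begin{align*}
\P(E_x\cap E_y)\le Cp_y^*(F_2)p_x^*(F_1)\bar\Theta.
\end{align*}

\textit{Step~3.} By the definitions, $p_y^*(F_2)\le q_R$. On $E(\eta,\omega)$, a walk from $x'$ avoids $\Gamma_x$ if it leaves $B_{x'}(R/16)\setminus\eta$ by a jump out of $\B'$ and then avoids $\B'$ and the sites of $\omega$. By \eqref{etime}, this has probability at least $ce(x',\eta)\Theta(\omega)$. Lemma~\ref{glue} now gives $q_n\ge cp_x^*(F_1)\bar\Theta$, which completes the proof.
\end{proof}

\section{The two-sided stable case}

We keep the setting of Section~6. Add to each stack \textit{idle} instructions, which leave the walk in place, at rate $j(1)$. Give every killing instruction an independent fair sign. Let $\Phi_n$ be the sign of the instruction that kills the walk started at $0$.

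Let $\iota_a$ be the following map on stacks. If the first instruction at $a$ is idle, it becomes a jump by $+1$, and conversely. Nothing else changes. This is a measure-preserving involution. Call $a$ \textit{pivotal} if $\Phi_n\circ\iota_a\neq\Phi_n$. We use the second moment of the number of pivotal sites, as in the theory of noise sensitivity; see, e.g., \cite{GPS10}.

\begin{proposition}\label{sensitive}
There are $c>0$ and infinitely many $n$ with the following property. If $F$ is a $\{-1,1\}$-valued function of the stacks that is invariant under all the $\iota_a$, then $\P(\Phi_n\neq F)\ge c$.
\end{proposition}

\begin{proof}
By Proposition~\ref{onepoint}, $n^{1-\eps/2}q_n\to\infty$. Consider the infinitely many $n$ at which this sequence reaches a new maximum. For these $n$,
\begin{align}\label{record}
\sum_{R\le n}q_R\le q_n\sum_{R\le n}(n/R)^{1-\eps/2}\le Cnq_n.
\end{align}
Let $Z$ be the number of pivotal sites in $[-n,n]$.

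Suppose that the walk visits $a$ and that the first instruction there is idle or $+1$. After this instruction the walk is at a site $x\in\{a,a+1\}$. Under $\iota_a$ it is at the other site $x'$, with the same remaining stacks. By (F1), the two walks are killed by different instructions exactly when $x$ and $x'$ have different roots in the forest of these stacks. By Lemma~\ref{rw}(i), each $a\in[-n,n]$ is visited with probability at least $c$. Therefore $\E Z\ge cnq_n$.

We may build that forest by running the actual walk from $x$ first. Its loop-erasure follows the last-exit edges of the whole walk. So if $a$ is pivotal, the walk from $x'$ that uses the instructions left after the killing avoids this path. These instructions are independent of the actual walk and are the same for all $a$. By (F3), the last-exit edges are part of a forest with the law of $\T$.

Hence the probability that two sites $a_1,a_2$ are pivotal is at most the sum of $\P(E_x\cap E_y)$ over $x\in\{a_1,a_1+1\}$ and $y\in\{a_2,a_2+1\}$. If $|x-y|\ge48$, use Proposition~\ref{twopoint} with $R=\lfloor|x-y|/3\rfloor$. Otherwise use the bound $q_n$. With \eqref{record} we get
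\begin{align*}
\E Z^2\le Cnq_n\sum_{R\le n}q_R\le C(\E Z)^2.
\end{align*}

Finally, the event that $a$ is pivotal is invariant under $\iota_a$. On this event $\iota_a$ exchanges $\{\Phi_n=F\}$ and $\{\Phi_n\neq F\}$. So $\E[Z;\Phi_n\neq F]=\E Z/2$. The Cauchy--Schwarz inequality gives $\P(\Phi_n\neq F)\ge(\E Z)^2/(4\E Z^2)\ge c$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th3}.~} We may assume $\xi_0=0$. Theorem~\ref{th2}, applied to $\xi$ or $-\xi$, shows that (iii) implies (i). Clearly (i) implies (ii). We now assume $c_+c_->0$ and show that (i) and (ii) both fail. We take the jointly continuous version of the local time \cite{Boy64}.

\textit{Step~1.} Let $K$ be the marks of \eqref{zeta}, each with an independent fair sign. Let $\Phi$ be the sign of the mark in $A_\zeta$.

Rescale the stacks by dividing sites and jump sizes by $n$, and times within a stack by $n^{\gamma-1}$. Let $M_n$ and $K_n$ be the resulting point measures of the jump instructions and of the signed killing instructions. Let $\xi^n$ be the walk that ignores the killing instructions, with space divided by $n$ and time by $n^\gamma$. Let $L^n$ be its rescaled local time.

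By the invariance principle for local times \cite{Bor85}, $(\xi^n,L^n)$ converges in law to $(\xi,L)$, in the Skorokhod topology for the path and locally uniformly for the local time. (The passage from numbers of visits to occupation times is the law of large numbers.) Also $K_n$ is independent of $\xi^n$ and converges in law to $K$. By Skorokhod's representation we may suppose that these convergences hold a.s.

By recurrence, each compact set of points $(a,u)$ is covered by $A_t$ in finite time. The jumps larger than a given size converge, together with their times and starting points. So \eqref{M} shows that $M_n\to M$ vaguely on $\{z\neq0\}$. For a.e.\ $(a,u)$, the time at which $L^n(a)$ reaches $u$ converges to the time at which $L(a)$ does. So the first mark reached converges as well. Thus $(M_n,K_n,\Phi_n)$ converges in law to $(M,K,\Phi)$.

Suppose that (i) holds. Then $\Phi$ is a function of $(M,K)$. For any $\delta>0$ there is a bounded continuous function $G$ with $\E|\Phi-G(M,K)|<\delta$. We can choose $G$ to depend only on finitely many integrals of continuous functions with compact support, away from $z=0$ in the case of $M$. For large $n$ the sign $F$ of $G(M_n,K_n)$, taken to be $1$ at zero, is invariant under all the $\iota_a$. It also satisfies $\P(\Phi_n\neq F)<\delta$. This contradicts Proposition~\ref{sensitive} when $\delta$ is small. So (i) fails.

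\textit{Step~2.} Suppose that (ii) holds. We deduce (i), which contradicts Step~1. By reflection and scaling we may assume that $L_{T_y}$ is determined by $M$ for every $y<0$. Let $\xi,\xi'$ be conditionally independent copies given $M$.

Fix $y<0$ and $\delta>0$. Let $S_0=T_y$, and let $S_i$ be the first time after $S_{i-1}$ at which $\xi$ equals $y-i\delta$. Applying Lemma~\ref{regen} repeatedly gives $\xi'_{S_i}=\xi_{S_i}$ for all $i$. Since $\xi$ has jumps of both signs, $1-\E\e^{-T_{-\delta}}\sim c\delta^{\gamma-1}$ as $\delta\to0$, with $c>0$; see \cite{Por67}. Let $k=\lfloor\delta^{-\gamma/2}\rfloor$. Then $k\delta\to0$, while $S_k\to\infty$ in probability.

Let $H$ be the first time after a fixed $t\ge0$ at which $\xi$ equals $y$, so that $S_0\le H$. Fix $h>0$. The local time is continuous and increases at $y$ just after $H$. So, with probability tending to one as $\delta\to0$, the path visits every point of $[y-k\delta,y]$ during $(H,H+h]$, and also $S_k>H$. In that case some $S_i$ lies in $(H,H+h]$. As $h$ is arbitrary, right continuity gives $\xi'_H=\xi_H$ a.s.

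For fixed $s$, a.s.\ on $\{\xi_s<0\}$ such times $H$, with $t$ and $y$ rational, accumulate at $s$ from the right. Hence $\xi'_s=\xi_s$ a.s.\ on $\{\xi_s<0\}$. By right continuity this holds for all $s$ at once. In particular, for any $y<0$, the paths shifted at $T_y$ agree whenever the first of them is below $-y$. By Lemma~\ref{regen}, the shifted pair has the law of $(\xi,\xi')$. Letting $y\to-\infty$ gives $\xi=\xi'$ a.s., which is (i). \qed

\end{document}
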